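\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\annsection}[1]{\bigskip\refstepcounter{section}\noindent{\bf \thesection. #1. }}
\newcommand{\annsubsection}[1]{\medskip\refstepcounter{subsection}\noindent{\it \thesubsection. #1.}\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\title{On Local Poincar\'e without Transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von Renesse's segment and weak $L^1$-Poincar\'e inequalities for $CD(N,k)$ and
$MCP(N,k)$ spaces with almost no branching points are derived from a volume
estimate for sets of intermediate points. A separate elementary argument shows
that the Brunn--Minkowski inequality implies a weak $L^1$-Poincar\'e inequality
however the geodesics branch.
\end{abstract}

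\annsection{Introduction}
Much of first order analysis on a metric measure space $(X,d,m)$ rests on a local
Poincar\'e inequality (cf.\ \cite{HK,Ch}). Von Renesse \cite{vR} obtained the
$L^1$-version from Sturm's condition $CD(N,k)$, and also from Ohta's measure
contraction property $MCP(N,k)$, for spaces in which almost no point is a
branching point. In this note we give a shorter proof of his theorem
(Theorem~5), with a constant which is sharp in $\R^n$.

Like \cite{vR} and the closely related proofs of Lott--Villani \cite{LV} and
Sturm \cite{St}, we follow Cheeger--Colding \cite{CC} in treating each half of a
geodesic from the opposite endpoint. Those proofs construct measures on
geodesics, bound their densities, and match the measures for the two directions
of travel. We take instead the \emph{infimum} of the integrand over all
intermediate points. This is symmetric by definition, and its level sets are
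controlled by a volume inequality for compact sets. No transport plan has to be
selected or disintegrated. Nor do we need that $CD(N,k)$ implies $MCP(N,k)$,
which for branching spaces is a substantial theorem of Rajala \cite{R2}. The
whole proof is contained in Section~3.

The term ``branching point'' needs some care, see Section~3.3. For $CD(N,k)$
spaces the Poincar\'e inequality does not depend on it: Rajala removed the
hypothesis, first for the Lott--Villani condition \cite{R1} and then for Sturm's
\cite{R2}, by means of Wasserstein geodesics with bounded densities. In
Section~4, which Theorem~5 does not use, we reach such an inequality from
Brunn--Minkowski alone. The price is a larger ball and a worse constant than in
\cite{R2}.

\annsection{Preliminary study: The segment inequality in Euclidean space}

Let $A_1,A_2\subset\R^n$ be bounded Borel sets and $g\ge0$. The homothety
$x\mapsto(1-t)x+ty$ multiplies volumes by $(1-t)^n$, so
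\[
\int_{A_1}g((1-t)x+ty)\,dx\le(1-t)^{-n}\int g .
\]
Using this for $t\le\frac12$, and its counterpart in $y$ for $t\ge\frac12$, gives
\[
\int_{A_2}\int_{A_1}\int_0^1 g((1-t)x+ty)\,dt\,dx\,dy
\le(|A_1|+|A_2|)\int_{1/2}^1t^{-n}dt\int g .
\]
Equality is approached if $A_1=A_2$ is a ball and $g$ concentrates at its center.
The computation uses only the volume of a contracted set and the symmetry of the
integrand under $(t,x,y)\mapsto(1-t,y,x)$. Both will be available in general.

We now fix the setting. The space $(X,d)$ is geodesic, balls $B(x,r)$ are closed
and compact, and $m$ is a Borel measure which is positive and finite on balls.
(Complete separable $CD(N,k)$ and $MCP(N,k)$ spaces with a locally finite measure
of full support have these properties \cite{St,Oh}.) Geodesics are minimizing and
have constant speed on $[0,1]$. The balls $B_R$, $B_{2R}$, $B_{3R}$ are
concentric, and the functions $g,h:X\to[0,\infty]$ are Borel. For $0<t<1$ put
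\[
Z_t(A,B)=\{\gamma(t)\,:\,\gamma\text{ is a geodesic from $A$ to $B$}\}.
\]
This set is compact if $A$ and $B$ are, and it lies in $B_{2R}$ if
$A,B\subset B_R$.

\annsection{Segment inequality from the contraction of sets}

\annsubsection{Contraction of sets}

Let $1\le N<\infty$. As in \cite{vR}, the parameter $k$ corresponds to
${\rm Ric}\ge(N-1)k$. We take $k\le0$, since both conditions for $k>0$ imply those
for $k=0$. With $s_0(r)=r$ and $s_k(r)=\sinh(\sqrt{-k}\,r)$ for $k<0$, let
\[
\beta_t(D)=t\left(\frac{s_k(tD)}{s_k(D)}\right)^{N-1},\qquad \beta_t(0)=t^N .
\]
This is continuous and nonincreasing in $D$, and it tends to $1$ as $t\to1$.

{\bf Definition. (\cite{Oh})} {\it $MCP(N,k)$ means that for every $p\in X$ and
every Borel set $A$ with $0<m(A)<\infty$ there is a measure $\Pi$ on the geodesics
ending at $p$, with initial points distributed as $m|_A$, such that for all $g$
and $t$}
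\begin{equation}\label{mcp}
\int\beta_{1-t}\bigl(d(\gamma(0),p)\bigr)\,g(\gamma(t))\,\Pi(d\gamma)\le\int g\,dm .
\end{equation}

Of Sturm's condition $CD(N,k)$ \cite{St} we need the following part. Any two
compactly supported probability measures $\rho_0m$, $\rho_1m$ admit a coupling $q$
and an $L^2$-Wasserstein geodesic $(\mu_t)$ between them, with absolutely
continuous parts $\rho_tm$, such that
\begin{equation}\label{cd}
\int\rho_t^{1-\frac1N}dm\ge\int\left[
\Bigl(\frac{\beta_{1-t}(d(x,y))}{\rho_0(x)}\Bigr)^{\frac1N}+
\Bigl(\frac{\beta_t(d(x,y))}{\rho_1(y)}\Bigr)^{\frac1N}\right]q(dx,dy).
\end{equation}
These definitions enter only through the following well-known lemma (cf.\
\cite{St,Oh}).

{\bf Lemma 1.} {\it Under $CD(N,k)$, compact sets $A,B$ of positive measure with
$d\le D$ on $A\times B$ satisfy
\begin{equation}\label{bm}\tag{BM}
m(Z_t(A,B))^{\frac1N}\ge\bigl(\beta_{1-t}(D)\,m(A)\bigr)^{\frac1N}
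+\bigl(\beta_t(D)\,m(B)\bigr)^{\frac1N}.
\end{equation}
Each of \eqref{bm} and $MCP(N,k)$ implies that for all $p$ and all compact
$A\subset B(p,D)$}
\begin{equation}\label{con}\tag{C}
m(Z_t(A,p))\ge\beta_{1-t}(D)\,m(A).
\end{equation}

{\it Proof.} Apply \eqref{cd} to the uniform distributions on $A$ and $B$. A
Wasserstein geodesic moves mass along geodesics \cite[Corollary 7.22]{Vi}, so
$\mu_t$ is concentrated on $Z_t(A,B)$. By H\"older's inequality the left side of
\eqref{cd} is at most $m(Z_t(A,B))^{1/N}$, which gives \eqref{bm}. For \eqref{con}
take $B=B(p,\eps)$, drop the last term, and note that the compact sets
$Z_t(A,B(p,\eps))$ decrease to $Z_t(A,p)$ as $\eps\to0$. Under $MCP(N,k)$, insert
the indicator function of $Z_t(A,p)$ into \eqref{mcp}. \eop

\annsubsection{The segment inequality}

Define
\[
g_t(x,y)=\inf\{g(z):z\in Z_t(x,y)\},\qquad\text{so that}\quad
g_t(x,y)=g_{1-t}(y,x).
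\]
The set $\{(t,x,y):g_t(x,y)<s\}$ and its sections are projections of Borel sets,
hence universally measurable. Our constant is
\[
c(D)=\int_{1/2}^1\frac{dt}{\beta_t(D)}\ \le\ \frac12\sup_{t\in[\frac12,1]}\frac1{\beta_t(D)} .
\]
The right side is the constant produced by the proof in \cite{vR}. (The formula
displayed there is misprinted.) By Section~2, $c(D)$ is optimal in $\R^n$.

{\bf Proposition 2.} {\it Assume \eqref{con}. If $A_1,A_2\subset B_R$ are Borel
sets and $d\le D$ on $A_1\times A_2$, then}
\begin{equation}\label{seg}
\int_{A_2}\int_{A_1}\int_0^1g_t(x,y)\,dt\,m(dx)\,m(dy)
\le c(D)\bigl(m(A_1)+m(A_2)\bigr)\int_{B_{2R}}g\,dm .
\end{equation}

{\it Proof.} Fix $t$, $y\in A_2$ and $s>0$. If $K$ is a compact subset of
$\{x\in A_1:g_t(x,y)>s\}$, then $g>s$ on all of $Z_t(K,y)$. Hence by \eqref{con}
\[
\beta_{1-t}(D)\,m(K)\le m(B_{2R}\cap\{g>s\}).
\]
Taking the supremum over $K$ and integrating in $s$ we get
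\begin{equation}\label{half}
\int_{A_1}g_t(x,y)\,m(dx)\le\frac1{\beta_{1-t}(D)}\int_{B_{2R}}g\,dm .
\end{equation}
Thus the times $t\le\frac12$ contribute at most $c(D)\,m(A_2)\int_{B_{2R}}g\,dm$
to the left side of \eqref{seg}. As $g_t(x,y)=g_{1-t}(y,x)$, the times
$t\ge\frac12$ obey the same bound with $A_1$ and $A_2$ exchanged. \eop

Nothing has been assumed about branching so far. It remains to replace $g_t$ by
the values of $g$ along geodesics. Let $C_p$ be the set of points joined to $p$ by
more than one geodesic. We treat both situations considered in \cite{vR}.

\begin{itemize}
\item[(a)] $m(C_y)=0$ for almost every $y$. Then $\lambda_{xy}$ denotes the unit
mass at the unique geodesic from $x$ to $y$.
\item[(b)] For $x,y$ in a set $M\supset B_R$, a measurable family of probability
measures $\lambda_{xy}$ on the geodesics from $x$ to $y$ is given. For each $y$ the
measure $\int_M\lambda_{xy}\,m(dx)$ satisfies \eqref{mcp} with $p=y$, and
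$\lambda_{yx}$ is the time reversal of $\lambda_{xy}$ for almost every pair.
\end{itemize}

Call $h$ an \emph{upper gradient along geodesics} of a measurable function
$f:X\to\R$ if $|f(x)-f(y)|\le d(x,y)\int_0^1h(\gamma(t))\,dt$ for every geodesic
$\gamma$ from $x$ to $y$.

{\bf Corollary 3. (Segment and $L^1$-Poincar\'e inequalities)} {\it Assume
\eqref{con} and one of {\rm(a)}, {\rm(b)}. Then \eqref{seg} holds with
$\int g(\gamma(t))\,\lambda_{xy}(d\gamma)$ in place of $g_t(x,y)$. If $h$ is an upper
gradient of $f$ along geodesics and $D={\rm diam}\,B_R$, then
\begin{equation}\label{poi}
\int_{B_R}\int_{B_R}\frac{|f(x)-f(y)|}{d(x,y)}\,m(dx)\,m(dy)
\le2c(D)\,m(B_R)\int_{B_{2R}}h\,dm ,
\end{equation}
where the quotient is read as $0$ on the diagonal.}

{\it Proof.} In case (a) the two integrands agree for $x\notin C_y$. In case (b)
the new integrand is symmetric and satisfies \eqref{half} by assumption, and these
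two facts gave \eqref{seg}. For \eqref{poi}, average the upper gradient inequality
over $\lambda_{xy}$ and take $g=h$, $A_1=A_2=B_R$. \eop

\annsubsection{Branching points and the cut locus}

{\bf Definition.} {\it A point $y$ is a branching point if a geodesic arriving at
$y$ can be continued in two ways to the same endpoint. That is, there are geodesics
$\gamma\ne\gamma'$ with $\gamma(1)=\gamma'(1)$ and a time $0<t<1$ such that
$\gamma=\gamma'$ on $[0,t]$ and $\gamma(t)=y$.}

The next statement is from \cite{vR}, where it is traced to Otsu--Shioya
\cite{OS}. Applying \eqref{con} to a single ball proves it.

{\bf Proposition 4.} {\it Assume \eqref{con} and let $p\in X$. Almost every point
is of the form $\gamma(t)$ with $0<t<1$ and $\gamma$ a geodesic ending at $p$. If
almost no point is a branching point, then $m(C_p)=0$.}

{\it Proof.} For $B=B(p,r)$, the subset $Z_t(B,p)$ of $B$ has measure at least
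$\beta_{1-t}(r)\,m(B)$, which tends to $m(B)$ as $t\to0$. This proves the first
claim. If such a point $y=\gamma(t)$ lies in $C_p$, then either of two geodesics
from $y$ to $p$ can replace $\gamma|_{[t,1]}$. So $y$ is a branching point. \eop

Lemma~1, Corollary~3 and Proposition~4 together give von Renesse's theorem.

{\bf Theorem 5.} {\it Let $(X,d,m)$ satisfy $CD(N,k)$ or $MCP(N,k)$. If almost no
point is a branching point, then $m(C_p)=0$ for every $p$, and the segment and
Poincar\'e inequalities of Corollary~3 hold on every ball. The two inequalities
also hold if the assumption on branching points is replaced by {\rm(a)} or
{\rm(b)}.}

{\it Remark.} In \cite{vR} a branching point is described as the center of an
embedded geodesic tripod. What the proof there uses is that an extendable point of
$C_p$ is a branching point, and this is the definition above. The two
continuations must be allowed to overlap.

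If only isometrically embedded tripods are counted, the assertion $m(C_p)=0$ is
false. Take $\R^2$ with Lebesgue measure and the norm whose unit ball is
$\{v_1^2+v_2^2\le1,\ |v_2|\le0.9\}$. Straight lines give $MCP(2,0)$, and $C_0$
contains the open cones over the two flat edges, which have length $\ell<1$. An
isometric tripod would yield unit vectors $u_1,u_2,u_3$ at mutual distance $2$.
For $i\ne j$, the vectors $u_i$ and $-u_j$ would then coincide or lie on a common
edge. Hence $\|u_2-u_3\|\le\|u_2+u_1\|+\|u_1+u_3\|\le2\ell<2$, a contradiction.

One might also count only the points at which two geodesics actually separate.
Neither \cite{vR} nor this note proves $m(C_p)=0$ under that reading. The next
section gives a weak $L^1$-Poincar\'e inequality in $CD(N,k)$ spaces under every
reading.

\annsection{Poincar\'e inequality in the presence of branching}

In this section upper gradients have their usual meaning \cite{HK}:
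$|f(x)-f(y)|\le\int_\gamma h\,ds$ for every rectifiable curve $\gamma$ from $x$ to
$y$.

{\bf Theorem 6.} {\it Assume \eqref{bm}, as is the case under $CD(N,k)$. If $h$ is
an upper gradient of a measurable function $f:X\to\R$, then
\[
\int_{B_R}\int_{B_R}|f(x)-f(y)|\,m(dx)\,m(dy)\le C\,R\,m(B_R)\int_{B_{3R}}h\,dm ,
\]
where $C$ depends only on $N$ and $kR^2$.}

The idea is to expand a set of small density in a ball by \eqref{bm} and to return
it to the ball by \eqref{con}. The gain exceeds the loss, so the set has a large
boundary inside the ball. The remaining steps are standard. See \cite{EG} for a
similar covering argument and \cite{Ch,Ke} for the approximation.

Write $\beta_t=\beta_t(10R)$. There are $a\ge1$ and $b>0$, depending only on $N$
and $kR^2$, such that as $t\to0$
\[
\beta_{1-t}^{1/N}=1-at+o(t),\qquad\beta_t^{1/N}=bt+o(t).
\]
Put $\delta=\min\{(b/4a)^N,\frac12\beta_{1/3}\}$. For $E$ closed and $U$ Borel, let
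\[
P(E,U)=\liminf_{\eps\to0}\ \eps^{-1}\,m\{z\in U\setminus E:d(z,E)\le\eps\},
\]
where $\eps$ runs through $1,\frac12,\frac13,\dots$ By Fatou's lemma,
$P(E,\cdot)$ is superadditive on countable disjoint unions.

{\bf Lemma 7.} {\it If $Q=B(y,r)$ with $r\le2R$, and $m(E\cap Q)=\delta\,m(Q)$, then
$P(E,Q)\ge\delta\,m(Q)/(6r)$.}

{\it Proof.} For $0<t<\frac12$ put
\[
A=E\cap Q,\qquad A'=Z_t(A,Q),\qquad A''=Z_{2t}(A',y).
\]
The points of $A'$ are within $2tr$ of $A$, hence within $(1+2t)r$ of $y$. So $A''$
lies in $Q$, and its points are within $6tr$ of $A$. Since
$b\,m(Q)^{1/N}\ge4a\,m(A)^{1/N}$, the inequalities \eqref{con} and \eqref{bm} give
\[
\Bigl(\frac{m(A'')}{m(A)}\Bigr)^{\frac1N}\ge(1-2at+o(t))\,(1-at+4at+o(t))=1+at+o(t).
\]
Therefore $m(A''\setminus E)\ge m(A'')-m(A)\ge(t+o(t))\,m(A)$. Take $t=\eps/(6r)$.
\eop

{\bf Lemma 8.} {\it If $E$ is closed and $m(E\cap B_R)\ge\frac12m(B_R)$, then
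$m(B_R\setminus E)\le C_0R\,P(E,B_{3R})$ with $C_0=12/(\delta\beta_{1/5})$.}

{\it Proof.} For $y\in B_R\setminus E$ consider the density
$m(E\cap B(y,r))/m(B(y,r))$. It is continuous in $r>0$, because spheres are null
sets: $Z_t(B(y,r),y)$ lies in the open ball, and its measure tends to $m(B(y,r))$
as $t\to0$. The density vanishes for small $r$. At $r=2R$ it is at least
$m(B_R)/(2m(B_{3R}))$, which is at least $\frac12\beta_{1/3}\ge\delta$ by \eqref{con}.
So it equals $\delta$ for some ball $Q_y\subset B_{3R}$ centered at $y$ with radius
at most $2R$.

By the $5r$-covering lemma there are countably many disjoint balls $Q_i$ of this
kind such that the $5Q_i$ cover $B_R\setminus E$. By \eqref{con} and Lemma~7,
\[
m(B_R\setminus E)\le\frac1{\beta_{1/5}}\sum_im(Q_i)\le C_0R\sum_iP(E,Q_i)
\le C_0R\,P(E,B_{3R}).\eqno\Box
\]

{\it Proof of Theorem 6.} Suppose first that $h$ is bounded and continuous, so that
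$f$ is Lipschitz. Let $\mu$ be a median of $f$ on $B_R$. Lemma~8 applies to
$E_s=\{f\ge s\}$ for every $s\le\mu$. A point $z\notin E_s$ is within $\eps$ of
$E_s$ exactly when $f(z)<s\le\max_{B(z,\eps)}f$. These $s$ form an interval of
length at most $\eps\max_{B(z,\eps)}h$. By the theorems of Fatou and Fubini,
\[
\int_{B_R}(\mu-f)_+\,dm=\int_{-\infty}^\mu m(B_R\setminus E_s)\,ds
\le C_0R\int_{-\infty}^\mu P(E_s,B_{3R})\,ds\le C_0R\int_{B_{3R}}h\,dm .
\]
The same holds for $(f-\mu)_+$. The triangle inequality gives the claim with
$C=4C_0$.

In general we may assume $\int_{B_{3R}}h\,dm<\infty$. By the
Vitali--Carath\'eodory theorem we may enlarge $h$, changing this integral
arbitrarily little, so that $h$ is lower semicontinuous, infinite outside
$B_{3R}$, and bounded below by some $\eta>0$. Choose bounded continuous functions
$h_i\ge\eta$ increasing to $h$. Let $K\subset B_R$ be a nonempty compact set with
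$f|_K$ continuous, and put
\[
f_i(z)=\inf\Bigl\{f(\gamma(0))+\int_\gamma h_i\,ds\ :\
\gamma\text{ a rectifiable curve from $K$ to $z$}\Bigr\}.
\]
Then $h_i$ is an upper gradient of $f_i$, the $f_i$ increase, and $f_i\le f$ on $K$.

For $z\in K$ choose curves $\gamma_i$ attaining $f_i(z)$ up to $1/i$. Their lengths
are bounded, since $h_i\ge\eta$. Parametrized with constant speed, they have a
subsequence converging uniformly to a rectifiable curve $\gamma$ from $K$ to $z$.
Lower semicontinuity of line integrals gives
$f(\gamma(0))+\int_\gamma h_j\,ds\le\lim_if_i(z)$ for every $j$. Letting
$j\to\infty$ and using the upper gradient inequality, we get
$f(z)\le\lim_if_i(z)$. Thus $f_i\to f$ on $K$.

The first case, applied to $f_i$ and $h_i$, and Fatou's lemma now bound the
integral of $|f(x)-f(y)|$ over $K\times K$ by $4C_0R\,m(B_R)\int_{B_{3R}}h\,dm$. By
Lusin's theorem such sets $K$ exhaust $B_R$ up to a null set. \eop

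{\it Remark.} Theorem~6 uses the second term of \eqref{bm}, which $MCP(N,k)$ does
not provide. For arbitrary $MCP(N,k)$ spaces, Eriksson-Bique \cite{EB} proved an
$L^p$-Poincar\'e inequality for $p>N+1$ and asked about $p=1$. That question is not
settled here.

\end{document}
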